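# Mutation-periodic quivers of $q$-Painlevé type: a classification by degree growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okubo showed that the coefficients of four mutation-periodic quivers, all reductions of the Hirota–Miwa quiver, satisfy $q$-Painlevé equations. We classify the dynamics of a class of quivers that contains these four, all period-one quivers and all bipartite recurrent quivers. Each system is periodic, linearizable, of $q$-Painlevé type, or of positive entropy, and two spectral radii decide which. This extends Okubo's theorems to systems of arbitrarily high order and gives a converse. It also proves the entropy conjecture of Fordy and Hone, and the linearizability and growth conjectures of Galashin and Pylyavskyy.

## 1. Introduction

### 1.1. The systems

Let $I$ be a finite set and let $N\ge2$. A **commuting pair** consists of two polynomials $A^\pm(t)=\sum_{k=1}^{N-1}A^\pm_kt^k$, whose coefficients are nonnegative integer $I\times I$ matrices, such that:

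1. $(A_k^\pm)^T=A^\pm_{N-k}$;
2. $A^+(t)A^-(t)=A^-(t)A^+(t)$;
3. $(A_k^+)_{ij}(A_k^-)_{ij}=0$ for all $i,j,k$;
4. the graph with adjacency matrix $A^+(1)+A^-(1)$ is connected.

Put $P_\pm(t)=1+t^N-A^\pm(t)$. The variable $t$ acts on sequences by $(ta)_n=a_{n-1}$. We also write $(x^A)_{i,n}=\prod_{j,k}x_{j,n-k}^{(A_k)_{ij}}$. The T-system and Y-system of the pair are
$$x_{i,n}x_{i,n-N}=(x^{A^+})_{i,n}+(x^{A^-})_{i,n},\tag{T}$$
$$y_{i,n}y_{i,n-N}=\frac{((1+y)^{A^+})_{i,n}}{((1+y^{-1})^{A^-})_{i,n}}.\tag{Y}$$
They govern the cluster variables and the coefficients of a mutation-periodic quiver (Section 2). Commuting pairs are a subclass of Mizuno's T-data [Mi1]. There are three main families of examples.

**Hirota–Miwa reductions.** Let $G$ be an abelian group of rank one generated by $\omega,\alpha,\beta$, with $\beta\notin\{\alpha,\omega-\alpha\}$. Let $\deg:G\to\mathbb Z$ be a surjective homomorphism such that $\deg\alpha$ and $\deg\beta$ lie strictly between $0$ and $N=\deg\omega$. The reduced Hirota–Miwa equation is
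$$x_gx_{g-\omega}=x_{g-\alpha}x_{g-\omega+\alpha}+x_{g-\beta}x_{g-\omega+\beta}.$$
Take $I=G/\mathbb Z\omega$, and let $T_h$ be $t^{\deg h}$ times the permutation matrix of translation by $h$. For $A^+=T_\alpha+T_{\omega-\alpha}$ and $A^-=T_\beta+T_{\omega-\beta}$, the system (T) consists of $N$ copies of this equation. Okubo's four Y-systems [Ok] are the following cases.

| Equation | $G$ | $\omega$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|
| $q$-PI | $\mathbb Z$ | $4$ | $1$ | $2$ |
| $q$-PII | $\mathbb Z$ | $5$ | $1$ | $2$ |
| $q$-PIII | $\mathbb Z\times\mathbb Z/2$ | $(3,1)$ | $(1,0)$ | $(1,1)$ |
| $q$-PVI | $\mathbb Z\times(\mathbb Z/2)^2$ | $(2,1,1)$ | $(1,0,0)$ | $(1,1,0)$ |

**Period-one quivers.** By the classification of Fordy and Marsh [FM], these are the case $|I|=1$.

**Bipartite recurrent quivers.** The connected ones are the case where $N=2$ and the graph in condition 4 is bipartite [GP1].

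### 1.2. Previously known results

Okubo [Ok] and Hone and Inoue [HI] reduced particular Y-systems to $q$-Painlevé equations. Bershtein, Gavrylenko and Marshakov [BGM] then realized all the $q$-Painlevé equations of Sakai's list by mutations; see also [Mi2]. Particular higher-order families appear in [MOT]. Mase [Ma] proved that Hirota–Miwa reductions with the Laurent property have at most quadratic degree growth, and Can [Ca] found exact degrees for a subfamily. The question of which quivers are integrable led to two sets of conjectures.

For period-one quivers, Fordy and Hone [FH, Conjecture 3.1] conjectured that the algebraic entropy is the logarithm of the largest modulus of a zero of $P_+P_-$. They classified the cases of zero entropy conditionally. Ishibashi and Kano [IK] confirmed the conjecture for certain sign-stable cases.

For bipartite recurrent quivers, Galashin and Pylyavskyy [GP1] classified the periodic cases, extending Keller's theorem [Ke]. They conjectured that affine $\boxtimes$ finite T-systems satisfy linear recurrences and grow exponentially, and that affine $\boxtimes$ affine ones grow like $\exp(cn^2)$; see [GP2] and [GP3, Conjecture 1.7]. Linear recurrences were known for affine quivers [ARS, KS] and for type $\hat A\otimes A$ [Py, GP2]. In [GP3] the conjectures are proved for diagrams of types $A$ and $\hat A$ and for twists, and quivers beyond the finite and affine classes are shown to have positive entropy.

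### 1.3. New results

Let $\mu_\pm$ be the spectral radius of $A^\pm(1)$. Exchanging $A^+$ with $A^-$ and inverting all $y$ preserves both systems, so **we assume $\mu_+\le\mu_-$**.

Let $D_T(n)$ be the largest degree of the $x_{i,m}$, $n\le m<n+N$, as rational functions of $x_0,\dots,x_{N-1}$. Define $D_Y(n)$ in the same way. The algebraic entropy is $\lim n^{-1}\log D(n)$, and this limit always exists [BV]. The symbol $\asymp$ means equality up to positive constant factors.

**Theorem 1.** *Both (T) and (Y) have algebraic entropy $\log\lambda$, where $\lambda$ is the largest modulus of a zero of $\det P_+\det P_-$. Moreover:*

- **Type I** ($\mu_-<2$). *Both systems are periodic.*
- **Type II** ($\mu_+<2=\mu_-$). *We have $D_T(n)\asymp D_Y(n)\asymp n$. Each sequence $(x_{i,n})_{n\in\mathbb Z}$ satisfies a linear recurrence whose coefficients are conserved quantities. For positive initial values, $n^{-1}\log x_{i,n}$ has a positive limit on each residue class modulo $N$.*
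- **Type III** ($\mu_+=\mu_-=2$). *We have $D_T(n)\asymp n^2$ and $D_Y(n)\asymp n^3$. For positive initial values, the ratios $(x^{A^+-A^-})_{i,n}$ stay in a compact subset of $(0,\infty)$, and $n^{-2}\log x_{i,n}$ has a positive limit on each residue class modulo $N$.*
- **Type IV** ($\mu_->2$). *We have $\lambda>1$.*

The next theorem says that every system of type III has the structure that Okubo found in his four examples. This structure is what we mean by *$q$-Painlevé type*. Let $\eta^{(n)}$ be the tuple of coefficients after $n$ steps of the mutation sequence of Section 2, and put $\eta=\eta^{(0)}$.

**Theorem 2.** *Assume type III. Let $B'$ be the exchange matrix of a connected component of the quiver, and let $\Lambda$ be its integer kernel. There are a vector $\delta\in\Lambda$ with positive entries, a multiple $M$ of $N$, and a nonzero homomorphism $\chi:\Lambda\to\mathbb Z$ with $\chi(\delta)=0$, such that*
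$$(\eta^{(Mn)})^k=q^{\,n\chi(k)}\,\eta^k\quad\text{for all }k\in\Lambda,\qquad\text{where }q=\eta^\delta.$$
*Thus, on this component, (Y) is a $q$-difference system of order $\operatorname{rank}B'$ with parameters $\eta^k$. For generic fixed values of the parameters, $y_{i,n}$ has degree $O(n^2)$ in the remaining variables.*

In Okubo's cases $\operatorname{rank}B'=2$, and $\Lambda$ has rank $2,3,4,6$, which are the numbers of his conserved quantities. The theorem reaches well beyond Hirota–Miwa reductions. For example, it applies to the following analogue of his $q$-PI system on any affine ADE diagram:
$$y_{i,n+4}\,y_{i,n}=\frac{(1+y_{i,n+3})(1+y_{i,n+1})}{\prod_{j\sim i}(1+y_{j,n+2}^{-1})}.$$

**Corollary 3.**

(a) *The Fordy–Hone conjecture holds, and the same formula gives the entropy of the Y-system.*

(b) *A period-one quiver has superlinear but subexponential degree growth if and only if its T-system is a Hirota–Miwa reduction*
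$$x_nx_{n-N}=x_{n-a}x_{n-N+a}+x_{n-b}x_{n-N+b},\qquad 1\le a<b\le N/2.$$

(c) *The linearizability conjecture of [GP2] and Conjecture 1.7 of [GP3] hold.*

*Proof.* Parts (a) and (b) are Theorem 1 for $|I|=1$, where $\mu_\pm=A^\pm(1)$. For (c), affine $\boxtimes$ finite and affine $\boxtimes$ affine quivers have types II and III, with $N=2$. The sequences in the conjectures are the restrictions of $(x_{i,n})$ to one parity class. The other two parts of Conjecture 1.7 are proved in [GP1, GP3]. ∎

Type I was known for bipartite recurrent quivers and is included for completeness. We do not treat mutation-periodic quivers outside the class of commuting pairs, and we do not construct Lax pairs or prove Liouville integrability.

## 2. The quiver

Write $[a]_+=\max(a,0)$. Operations and inequalities on vectors are componentwise.

Let $V=I\times\{0,\dots,N-1\}$, and call $m$ the *level* of $(i,m)$. Put $A_0^\pm=0$. Define a skew-symmetric $V\times V$ matrix $B$ by its blocks for $m\ge n$:
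$$B_{mn}=A^+_{m-n}-A^-_{m-n}-\sum_{l=1}^{n}\left(A^+_{m-n+l}A^-_{N-l}-A^-_{m-n+l}A^+_{N-l}\right).\tag{1}$$
The diagonal blocks are skew-symmetric by condition 1. Since $B_{00}=0$, the mutations at level $0$ commute. A *step* consists of performing all of them and then lowering every level by one modulo $N$.

A step preserves $B$. Indeed, for $m\ge n\ge1$ the mutations add $A_m^+A^-_{N-n}-A^-_mA^+_{N-n}$ to $B_{mn}$, which gives $B_{m-1,n-1}$. For $1\le n\le N$, the sum in $B_{N-1,n-1}$ is the coefficient of $t^{2N-n}$ in $A^+A^--A^-A^+=0$. Hence $B_{N-1,N-1}=0$, and $B_{N-1,n-1}=-B_{0n}$ for $n<N$, as required.

We use the conventions of [FZ2]. After $n$ steps the coefficient-free cluster is $(x_n,\dots,x_{n+N-1})$, and the exchange relations are (T). Put $y_n=\eta^{(n)}_0$. Then
$$\eta^{(n+1)}_{m-1}=\eta^{(n)}_m(1+y_n)^{A^+_m}(1+y_n^{-1})^{-A^-_m}\quad(1\le m<N),\qquad \eta^{(n+1)}_{N-1}=y_n^{-1}.\tag{2}$$
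This gives (Y). It also shows that $\eta\mapsto(y_0,\dots,y_{N-1})$ is a triangular birational map. So we may measure $D_Y$ in the variables $\eta$, at the cost of a bounded factor.

For $n\ge0$, let $c_{i,n}\in\mathbb Z^V\setminus\{0\}$ be the $c$-vector of $y_{i,n}$, and let $F_{i,n}\in\mathbb Z[\eta]$ be the $F$-polynomial of $x_{i,n+N}$. For $n<0$ put $c_n=0$ and $F_n=1$. Tropicalizing (2) shows that the $(j,m)$-coordinate $c^{jm}$ of $c$ is determined by
$$P_-[c^{jm}]_+-P_+[-c^{jm}]_+=t^me_j.\tag{3}$$
The standard formulas of [FZ2] read
$$F_nF_{n-N}=\eta^{[c_n]_+}(F^{A^+})_n+\eta^{[-c_n]_+}(F^{A^-})_n,\qquad y_n=\eta^{c_n}(F^{A^+-A^-})_n,\tag{4}$$
$$x_{i,n+N}=\mathbf x^{g_{i,n}}F_{i,n}(\hat y).\tag{5}$$
Here $\mathbf x$ is the initial cluster, $g_{i,n}$ is the $g$-vector, and $\hat y_v=\prod_{u\in V}x_u^{B_{uv}}$. The $\hat y_v$ mutate in the same way as coefficients.

We use three further published results on skew-symmetric cluster algebras.

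- **Positivity** [FZ1, LS]. A cluster variable is a Laurent polynomial with nonnegative integer coefficients in every cluster. The $F$-polynomials have nonnegative coefficients.
- **Irreducibility** [CKQ]. The $F$-polynomials of non-initial cluster variables are irreducible and pairwise distinct.
- **Periodicity** [IIKKN]. A mutation sequence that restores the tropical coefficients of a seed with principal coefficients restores the whole seed, for any coefficients.

## 3. Linear estimates

For $s>0$, the matrix $A^+(s)+A^-(s)$ is irreducible. Let $\ell(s)$ and $\nu(s)$ be its positive left and right Perron vectors, chosen analytic in $s$. The Perron eigenvalue is simple, so condition 2 gives
$$\ell(s)P_\pm(s)=\pi_\pm(s)\ell(s),\qquad P_\pm(s)\nu(s)=\pi_\pm(s)\nu(s),$$
where $1+s^N-\pi_\pm(s)$ is the spectral radius of $A^\pm(s)$. Put $\nu=\nu(1)$, and regard it also as a vector in $\mathbb R^V$ that does not depend on the level.

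For any sequence $a$, the series $a(t)=\sum_{n\ge0}a_nt^n$ satisfies
$$P_\pm(t)a(t)=\sum_{n\ge N}(P_\pm a)_nt^n+b_\pm(t),\tag{6}$$
where $b_\pm$ is a polynomial depending linearly on $a_0,\dots,a_{N-1}$.

In the rest of this section we fix a sign and omit it. Identify $V$ with $I\times\mathbb Z/N$. Let $\Gamma=\Gamma_\pm$ be the graph on $V$ with $(A_k)_{ij}$ edges between $(i,m)$ and $(j,m-k)$. It has no edges within a level, and $\nu$ is a positive eigenvector with eigenvalue $\mu$. So all its components are finite ADE diagrams if $\mu<2$, and affine ADE diagrams if $\mu=2$.

A *window* of a sequence $a$ consists of $N$ consecutive terms. We view it as a vector in $\mathbb R^V$ by placing $a_m$ at level $m\bmod N$. The equation $(Pa)_n=0$ says that the window ending at $n$ comes from the preceding window by the commuting simple reflections of $\Gamma$ at level $n$. This use of root systems follows the work on tropical Y-systems, for example [IIKKN].

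**Lemma 4.** *There is a matrix series $H(t)$ with nonnegative integer coefficients such that $H(0)=1$ and $PH=1+S$, where $S$ is as follows.*

(a) *If $\mu\ge2$, then $S=0$.*

(b) *If $\mu<2$, then for each $j$ we have $Se_j=t^{h_j}e_{j'}$ for some $h_j>0$ and $j'\in I$, and $He_j$ is a polynomial of degree less than $h_j$.*

*Proof.* Let $a=P^{-1}e_j$, extended by zero to negative indices. Its window ending at $0$ is a simple root. So every later window is a real root, and is therefore positive or negative [Kac].

Suppose that some window is negative, and that the first such window ends at $n$. A product of commuting simple reflections makes a positive root negative only if that root is one of the corresponding simple roots. Thus $a_{n-N}=e_{j'}$ and $a_{n-N+1}=\dots=a_{n-1}=0$. The truncation $\tilde a=\sum_{m<n}a_mt^m\ge0$ then satisfies $P\tilde a=e_j+t^ne_{j'}$. Setting $t=1$ and pairing with $\nu$ gives $(2-\mu)\,\nu^T\tilde a(1)>0$, so $\mu<2$. This proves (a).

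If $\mu<2$, the Weyl group is finite and the windows recur periodically. One step backwards from the initial simple root gives its negative, so a negative window does occur. Take $He_j=\tilde a$. ∎

**Lemma 5.** *Suppose that $\mu=2$.*

(a) *We have $\pi(s)>0$ for $s\ne1$, and $\pi$ has a zero of order exactly two at $s=1$.*

(b) *There is a multiple $M$ of $N$ with the following property. For every solution of $Pa=0$ over a field of characteristic zero, the sequence $a_{n+M}-a_n$ is $N$-periodic, and its window lies in the kernel of the Cartan matrix of $\Gamma$.*

(c) *The coefficients of $H$ satisfy $H_n=nZ_n+O(1)$, where $Z_n\ge0$ is $N$-periodic. The matrix $\bar Z=Z_0+\dots+Z_{N-1}$ has no zero row and no zero column.*

*Proof.* (a) Put $s=e^\theta$. The symmetric part of $s^{-N/2}A(s)$ is $\sum_k\cosh((k-N/2)\theta)A_k$. A real eigenvalue of a real matrix is at most the largest eigenvalue of its symmetric part. Therefore
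$$s^{-N/2}\pi(s)\ge2\cosh(N\theta/2)-2\cosh((N/2-1)\theta).$$
Since $\pi$ is analytic and $\pi(1)=0$, the claim follows.

(b) The Weyl group fixes the kernel of the Cartan matrix pointwise. On the quotient by this kernel it preserves a lattice and a positive definite form, so it acts there through a finite group. Choose $M$ so that evolution through $M$ time steps acts trivially on the quotient.

(c) The expansion follows from (b). A zero row or column of $\bar Z$ would make that row or column of $H(s)$ of size $O((1-s)^{-1})$ as $s\uparrow1$. This contradicts (a), because $H(s)\nu(s)=\nu(s)/\pi(s)$ and $\ell(s)H(s)=\ell(s)/\pi(s)$. ∎

Let $\lambda_\pm$ be the largest modulus of a zero of $\det P_\pm$. Since $P(t)=t^NP(t^{-1})^T$, the series $P_\pm^{-1}$ has radius of convergence $1/\lambda_\pm\le1$. If $\mu_\pm\le2$, its coefficients are $O(n)$, so $\lambda_\pm=1$. If $\mu_\pm>2$, then $\pi_\pm(1)<0$, while $\pi_\pm(s)\to1$ as $s\to0$. In that case $\lambda_\pm>1$.

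## 4. Exact degrees and entropy

### Type I

Consider the series
$$t^m(H_--H_+S_-)\sum_{l\ge0}(S_+S_-)^le_j.$$
By Lemma 4(b), its successive positive and negative blocks occupy disjoint time intervals. Since $P_-H_--P_+H_+S_-=1-S_+S_-$, it solves (3). So the $c$-vectors are bounded, and the tropical coefficients take only finitely many values. A step is invertible, so they are periodic. By the periodicity theorem, (T) and (Y) are periodic.

### The other types

From now on $\mu_-\ge2$. By Lemma 4(a), the solution of (3) is
$$c^{jm}=t^mH_-e_j\ge0.\tag{7}$$
By (4) and induction, every $F_{i,n}$ has constant term $1$. Ishibashi and Kano [IK] estimate entropy through $c$-vectors and the degrees of $F$-polynomials. In our setting these degrees can be found exactly.

**Proposition 6.** *The degrees of $F_{i,n}$ and $y_{i,n}$ in the variable $\eta_{j,m}$ are the coefficients of $t^{n-m}$ in $(H_-H_+)_{ij}$ and in $(1+t^N)(H_-H_+)_{ij}$, respectively.*

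*Proof.* Let $f_{i,n}$ be the degree of $F_{i,n}$ in $\eta_{j,m}$. By positivity there is no cancellation in (4). So $f$ is uniquely determined by
$$(1+t^N)f=\max(c^{jm}+A^+f,\ A^-f),$$
or equivalently by $\min(P_+f-c^{jm},\,P_-f)=0$.

Take $f=t^mH_-H_+e_j$. Since $H_-=P_-^{-1}$ commutes with $P_+$,
$$P_-f=t^mH_+e_j\ge0,\qquad P_+f-c^{jm}=t^mH_-S_+e_j\ge0.$$
If $\mu_+\ge2$, the second series is zero. Otherwise the first is supported in degrees less than $m+h_j$, and the second in degrees at least $m+h_j$. In both cases the minimum vanishes, which proves the first formula.

By condition 3, the factors of $(F^{A^+})_{i,n}$ and those of $(F^{A^-})_{i,n}$ belong to different variables of one cluster. By irreducibility, the fraction $y_n=\eta^{c_n}(F^{A^+})_n/(F^{A^-})_n$ is in lowest terms. Its degree in $\eta_{j,m}$ is therefore $f_n+f_{n-N}$. ∎

Coefficientwise, $H_-H_+\ge H_\pm$. Hence (Y) has entropy $\log\max(\lambda_+,\lambda_-)=\log\lambda$. In type II, $H_+$ is a polynomial, so $D_Y(n)\asymp n$ by Lemma 5(c). In type III, the same lemma shows that $N$ consecutive coefficients of $H_-H_+$ add up to
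$$\frac{n^3}{6N}\bar Z_-\bar Z_++O(n^2),$$
with $\bar Z_-\bar Z_+\ne0$. Thus $D_Y(n)\asymp n^3$.

We turn to (T). By (7), the second monomial of each exchange relation with principal coefficients contains no $\eta$. Homogeneity of that relation gives $P_-g=0$. So (5) and Proposition 6 bound $D_T(n)$ by $O(n)$, $O(n^3)$ and $\lambda^{n+o(n)}$ in types II, III and IV, respectively.

For $p\in\mathbb R^V$, let $d_{i,n}(p)$ be the maximum of $\langle a,p\rangle$ over the exponent vectors $a$ of the Laurent polynomial $x_{i,n}$. Then $D_T(n)$ is comparable to the largest $|d_{i,m}(p)|$ with $n\le m<n+N$ and $|p|\le1$. By positivity, $d$ solves the tropical system
$$d_n+d_{n-N}=\max\big((A^+d)_n,(A^-d)_n\big),\qquad(d_0,\dots,d_{N-1})=p.\tag{8}$$

Take $p=-e_{(j,0)}$ and put $\tilde d=\sum_{n\ge0}d_{n+N}t^n$. By (8), $P_\pm\tilde d\ge e_j$ coefficientwise. Hence $\tilde d\ge H_\pm e_j$ whenever $\mu_\pm\ge2$. It follows that (T) has entropy $\log\lambda$, and that $D_T(n)\asymp n$ in type II.

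For positive real initial values we shall use the notation
$$X=\log x,\qquad W=(A^+-A^-)X,\qquad U^\pm=\log(1+e^{\pm W})>0.$$
In these variables (T) reads $P_\mp X=U^\pm$. Positivity gives $X_{i,n}\ge d_{i,n}(p)$, where $p=(X_0,\dots,X_{N-1})$.

## 5. Type II

### Linear recurrences

We adapt the Borel–Dwork rationality argument [Dw]. The Hankel determinants of $(F_{i,n})_n$ will be shown to vanish at $\eta=0$ to an order larger than their degree.

Replace $\eta$ by $\varepsilon\eta$, and work in $\mathbb Q(\eta)((\varepsilon))$ with the $\varepsilon$-adic valuation. Call a sequence *recurrent* if it satisfies a linear recurrence with constant coefficients for all large $n$. Termwise sums and products of recurrent sequences are recurrent. Call a sequence $z$ *$a$-small* if $\operatorname{val}z_n\ge an-O(1)$. Both notions ignore finitely many terms.

By (4), (7) and Lemma 5(c), the sequence $y$ is $\kappa$-small for some $\kappa>0$, and all its terms have positive valuation. By (4), the sequence $\xi=\log F$ satisfies $P_-\xi=\log(1+y)$.

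On $a$-small sequences with $a>0$, define
$$(Jz)_n=\sum_{m\ge0}(H_-)_m^T\,z_{n+N+m}.$$
Since $P_-(t)=t^NP_-(t^{-1})^T$, we have $P_-Jz=z$. The operator $J$ has integer coefficients and commutes with the shift. So it preserves both $a$-smallness and recurrence.

Put $\zeta=J\log(1+y)$ and $\xi^0=\xi-\zeta$. Then $P_-\xi^0=0$, and the terms of $\xi^0$ have positive valuation. By Lemma 5(b), $\xi^0$ and $c$ are arithmetic progressions on residue classes modulo $M$. Consequently $\exp\xi^0$ is recurrent, and
$$y=Y\exp\big((A^+-A^-)\zeta\big),\qquad\text{where }Y=(\varepsilon\eta)^c\exp\big((A^+-A^-)\xi^0\big)\tag{9}$$
is recurrent and $\kappa$-small.

For $a\ge\kappa$, let $\mathcal R_a$ be the set of sums of a $\kappa$-small recurrent sequence and an $a$-small sequence. If $z\in\mathcal R_a$, then truncating the power series shows that $e^z-1$ and $\log(1+z)$ lie in $\mathcal R_a$.

Clearly $\zeta\in\mathcal R_\kappa$. If $\zeta\in\mathcal R_a$, then (9) gives $y\in\mathcal R_{a+\kappa}$, and so $\zeta=J\log(1+y)\in\mathcal R_{a+\kappa}$. Thus, for every $a$, the sequence $F=e^{\xi^0}e^\zeta$ is the sum of a recurrent sequence and an $a$-small sequence.

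Fix $i$ and put $\Delta_n=\det(F_{i,u+v})_{0\le u,v<n}$. By Proposition 6, $\deg_\varepsilon F_{i,m}\le C(m+1)$ for some $C$. So $\Delta_n$ is a polynomial in $\varepsilon$ of degree at most $Cn^2$.

Choose $a>2C$. Column operations remove the recurrent summand from all but a bounded number of initial columns. The entries of each altered column $v$ then have valuation at least $av-O(1)$. Hence
$$\operatorname{val}\Delta_n\ge an^2/2-O(n),$$
and $\Delta_n=0$ for all large $n$.

These are polynomial identities, so they survive any specialization of $\eta$. Kronecker's criterion says that a sequence over a field is recurrent if its Hankel determinants eventually vanish. Therefore $F_{i,n}(\hat y)$ is recurrent. The monomials $\mathbf x^{g_{i,n}}$ form geometric progressions on residue classes modulo $M$. By (5), $x_{i,n}$ is recurrent, both over $\mathbb Q(\mathbf x)$ and for any positive initial values.

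Consider the minimal monic polynomial over $\mathbb Q(\mathbf x)$ that annihilates $x_{i,n}$ for large $n$. Its constant term is nonzero. By uniqueness, it is fixed by the field automorphism $x_n\mapsto x_{n+1}$, so its coefficients are conserved quantities. Applying inverse powers of this automorphism extends the recurrence to all $n\in\mathbb Z$.

### Growth of positive solutions

The linear recurrence gives $X_n\le O(n)$, and $X_n\ge d_n(p)\ge-O(n)$. By (6) and Lemma 5(c),
$$X_n=\sum_{m=N}^n(H_-)_{n-m}U^+_m+n\beta_n+O(1),$$
where $\beta$ is $N$-periodic. Sum this over a window. Since $\bar Z_-$ has no zero column, we get $\sum_mU_m^+<\infty$. By dominated convergence, $X_n/n$ converges on each residue class modulo $N$. Let $L\in\mathbb R^V$ be the vector of limits.

Since $P_\pm X\ge0$, we have $(2-\Gamma_\pm)L\ge0$, where $\Gamma_\pm$ denotes the adjacency matrix. As $\mu_+<2$, the matrix $(2-\Gamma_+)^{-1}$ is nonnegative, so $L\ge0$.

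Suppose that $L$ vanishes at some vertex. The same inequalities force it to vanish on a whole component of $\Gamma_+\cup\Gamma_-$. Replace $X$ and $U^\pm$ by zero outside this component, which preserves $P_\mp X=U^\pm$. Now $X_n=o(n)$. Write $U^\pm(s)=\sum_{n\ge N}U_n^\pm s^n$. By (6),
$$\pi_-(s)\,\ell(s)X(s)=\ell(s)\big(U^+(s)+b_-(s)\big).$$
The left side tends to $0$ as $s\uparrow1$. Since $U^+(s)\le U^+(1)<\infty$, the right side is then at most $O(1-s)$. Thus $(1-s)\ell(s)X(s)$ is bounded above.

On the other hand, $U_n^+\to0$ forces $U_n^-\to\infty$ on the component. Since $\pi_+(1)>0$, identity (6) for $P_+$ gives $(1-s)\ell(s)X(s)\to\infty$. This contradiction shows that all entries of $L$ are positive.

## 6. Type III

For a solution of (8), put $w=(A^+-A^-)d$. Then
$$P_-d=[w]_+,\qquad P_+d=[-w]_+,\qquad P_+[w]_+=P_-[-w]_+.\tag{10}$$
The last equation is a reversible recurrence of order $N$ for $w$. So if $N$ consecutive terms of $w$ vanish, all of them do.

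Let $\varphi(p)=(d_1,\dots,d_N)$. This is a positively homogeneous homeomorphism of $\mathbb R^V$. Let $\mathcal K$ be the set of $p$ with $w(p)\equiv0$. It is the linear space of initial windows of sequences killed by both $P_+$ and $P_-$.

We have $\mathcal K=\ker B$. Indeed, for $\eta=\hat y$ we have $y_n=(x^{A^+-A^-})_{n+N}$. Tropicalizing the triangular map $\eta\mapsto(y_0,\dots,y_{N-1})$ then shows that $w_N=\dots=w_{2N-1}=0$ if and only if $Bp=0$.

For $k\in\mathcal K$ we have $d(p+k)=d(p)+d(k)$. Thus $\varphi$ and $w$ descend to $\mathbb R^V/\mathcal K$, on which we use the norm $\|p\|=|Bp|$.

**Lemma 7.** *There is no nonzero $p\in\mathbb R^V/\mathcal K$ with $\varphi(p)=\rho p$ for some $\rho>0$.*

*Proof.* Suppose there is one. Then $w_n=\rho^n(u-v)$, where $u,v\ge0$ have disjoint supports and are not both zero. Put $s=1/\rho$. By (10),
$$z:=P_+(s)u=P_-(s)v.$$
At each index either $u$ or $v$ vanishes, so $z\le0$. But
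$$\ell(s)z=\pi_+(s)\,\ell(s)u=\pi_-(s)\,\ell(s)v\ge0.$$
Hence $z=0$, and $s=1$ by Lemma 5(a). Thus $A^+(1)u=2u$ and $A^-(1)v=2v$.

The matrices $A^\pm(1)$ are symmetric and commute. So for all $k\ge0$,
$$u^T\big(A^+(1)+A^-(1)\big)^kv=4^k\,u^Tv=0.$$
By connectedness, exactly one of $u$ and $v$ is zero. By (6) and (10), exactly one of the two functions $\pi_\pm(s)\,\ell(s)d(s)$ is then bounded as $s\uparrow1$. This contradicts $\pi_+(s)\asymp\pi_-(s)$. ∎

The main step is to construct a conserved convex function, in the spirit of Tate's canonical height.

**Proposition 8.** *There is a convex, positively homogeneous function $E:\mathbb R^V\to[0,\infty)$ such that $E\circ\varphi=E$ and $E^{-1}(0)=\mathcal K$.*

*Proof.* **Step 1: construction.** For $s<1$ close to $1$, put
$$G_s(p)=\big(\pi_+(s)+\pi_-(s)\big)\sum_{n\ge0}s^n\,\ell(s)d_n(p).$$
The sum converges because $D_T(n)=O(n^3)$. The function $G_s$ is convex and positively homogeneous, since each $d_{i,n}$ is. By (6) and (10),
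$$G_s(p)=\sum_{n\ge N}\sum_is^n\ell_i(s)\,|w_{i,n}(p)|+O(|p|).\tag{11}$$
Also $G_s(\varphi p)=s^{-1}G_s(p)+O(|p|)$.

Take an integer vector $p\notin\mathcal K$. Each window of $w(p)$ contains a nonzero integer, so (11) shows that $m_s=\max_{|p|\le1}G_s(p)$ tends to infinity as $s\uparrow1$. The functions $G_s/m_s$ are $1$-Lipschitz. Let $E$ be a locally uniform limit of them along a sequence $s\uparrow1$.

Then $E$ is convex, positively homogeneous, $\varphi$-invariant and not identically zero. By (11), it is nonnegative and vanishes on $\mathcal K$. It is subadditive, so it descends to $\mathbb R^V/\mathcal K$.

**Step 2: a width inequality.** We claim that for every $v\in V$,
$$E(p)+E(-p)\ge E(-e_v)\,|(Bp)_v|.\tag{12}$$
The lowest power of the initial variable $x_v$ in $x_{i,n}$ is $x_v^{-h}$, where $h=d_{i,n}(-e_v)$. Suppose that $h>0$. The variable $x_{i,n}$ is also Laurent in the cluster obtained by mutating at $v$. So the coefficient of $x_v^{-h}$ is divisible by $(1+\hat y_v)^h$. The Newton polytope of $x_{i,n}$ therefore contains a translate of the segment $[0,hBe_v]$, which gives
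$$d_{i,n}(p)+d_{i,n}(-p)\ge d_{i,n}(-e_v)\,|(Bp)_v|.$$
This inequality is trivial when $h\le0$. Summing and passing to the limit proves (12).

**Step 3: $E(-e_v)>0$ for all $v$.** By (8) and condition 3,
$$\varphi(-e_{(i,m)})=-e_{(i,m-1)}\quad(m\ge1),\qquad\varphi(e_{(i,0)})=-e_{(i,N-1)}.$$
So $E(e_{(i,0)})$ and all the $E(-e_{(i,m)})$ have a common value $E_i$.

Suppose that $E_j=0$. Apply (12) with $p=e_{(j,0)}$. Since $B_{m0}=A_m^+-A_m^-$, we get $E_i=0$ for every neighbour $i$ of $j$, and hence for all $i\in I$. Every vector is a multiple of $\nu\in\mathcal K$ plus a nonnegative combination of the vectors $-e_v$. Subadditivity now gives $E\equiv0$, a contradiction.

**Step 4: the zero set.** The zero set of $E$ in $\mathbb R^V/\mathcal K$ is a closed, convex, $\varphi$-invariant cone. By Steps 2 and 3 it contains no line. If it were nonzero, Brouwer's theorem on a compact base of the cone would give a $\varphi$-invariant ray. Lemma 7 excludes this. ∎

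### Quadratic degree growth

By Proposition 8, $E(p)\asymp\|p\|$. Hence $\|\varphi^np\|\asymp\|p\|$ uniformly in $n$ and $p$. The norm of the window $(w_N,\dots,w_{2N-1})$ is a continuous, positively homogeneous function on $\mathbb R^V/\mathcal K$ that vanishes only at $0$. So every window of $w(p)$ has norm $\asymp\|p\|$.

By (6) and (10), for either sign,
$$d_n=\sum_{m=N}^n(H_\mp)_{n-m}[\pm w_m]_++O(n|p|).$$
This gives $d_n=O(n^2|p|)$. Now add the two expressions and sum over a window. Lemma 5(c) yields a constant $\gamma>0$ such that
$$\sum_{m=n}^{n+N-1}\sum_id_{i,m}(p)\ge\gamma n^2\|p\|-O(n|p|).\tag{13}$$
Thus $D_T(n)\asymp n^2$.

### Growth of positive solutions

Let $\Phi(X_0,\dots,X_{N-1})=(X_1,\dots,X_N)$. Since $X(p+k)=X(p)+d(k)$ for $k\in\mathcal K$, both $\Phi$ and $W$ descend to $\mathbb R^V/\mathcal K$. The difference $\Phi-\varphi$ is bounded.

The map $\Phi$ has a fixed point in $\mathbb R^V/\mathcal K$. If not, apply Brouwer's theorem to $\Phi$ followed by radial retraction onto the ball of radius $R$. This gives points $p_R$ with $\|p_R\|=R$ and $\Phi(p_R)=\rho_Rp_R$, where $\rho_R>1$. The numbers $\rho_R$ stay bounded as $R\to\infty$, so a limit point of $p_R/R$ contradicts Lemma 7.

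At the fixed point $W_n$ is constant, so $X_n=O(n^2)$ there. By positivity, each $X_{i,n}(p)$ is a convex function whose gradient lies in the Newton polytope of $x_{i,n}$. Hence the functions $X_{i,n}/n^2$ have a common Lipschitz constant and are locally uniformly bounded.

The function
$$\hat E(p)=\limsup_{n\to\infty}\ n^{-2}\sum_{m=n}^{n+N-1}\sum_iX_{i,m}(p)$$
is therefore finite, convex and $\Phi$-invariant. It descends to $\mathbb R^V/\mathcal K$, because $d_n(k)=O(n)$ for $k\in\mathcal K$. By (13), $\hat E(p)\ge\gamma\|p\|$. So its sublevel sets in $\mathbb R^V/\mathcal K$ are compact and invariant, and $W_n$ is bounded along every orbit.

The Jacobian determinant of $\Phi$ on $\mathbb R^V$ is $\pm1$. By Lemma 5(b), $\det(\varphi|_{\mathcal K})=\pm1$. So $\Phi$ preserves Lebesgue measure on the quotient. Apply Birkhoff's ergodic theorem to $\Phi^N$ on the sublevel sets of $\hat E$. For almost every $p$, the sequence $U^+_m$ then has a Cesàro limit on each residue class modulo $N$. Since
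$$X_n=\sum_{m=N}^n(n-m)(Z_-)_{n-m}U_m^++O(n),$$
the quotient $X_n/n^2$ converges on each residue class for almost every $p$.

The common Lipschitz constant extends this convergence to every $p$. The limits are positive, because $U^+$ is bounded away from zero on each orbit and $\bar Z_-$ has no zero row. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

The components of the quiver are those of $\Gamma_+\cup\Gamma_-$. Indeed, by (1), the ends of any arrow are joined by a path in this graph. Conversely, each edge of the graph occurs as an arrow during the first $N$ steps, and mutation preserves connected components.

Fix a component $Q'$. Let $\delta$ be the primitive positive integer vector proportional to $\nu|_{Q'}$. It exists because $\nu$ belongs to the simple eigenvalue $4$ of an integer matrix. Extended periodically in time, $\delta$ is killed by both $P_\pm$. So $\delta\in\Lambda$ and $\varphi^N\delta=\delta$.

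Let $k\in\Lambda\subset\mathcal K$ and put $d=d(k)$. By condition 1, for both signs,
$$\sum_{m=1}^{N-1}(A_m^\pm)^Td_{n+m}=d_n+d_{n+N}.$$
Hence (2) gives
$$\frac{(\eta^{(n+1)})^{\varphi^{n+1}k}}{(\eta^{(n)})^{\varphi^nk}}=\prod_i\left(\frac{1+y_{i,n}}{y_{i,n}(1+y_{i,n}^{-1})}\right)^{d_{i,n}+d_{i,n+N}}=1.$$

Choose $M$ as in Lemma 5(b) for both signs. The last identity gives $(\eta^{(M)})^k=\eta^{\varphi^{-M}k}$. The integer vector $\varphi^{-M}k-k$ is supported on $Q'$ and lies in the kernels of both Cartan matrices. So it is proportional to $\nu$ on each component of $\Gamma_+$ and on each component of $\Gamma_-$, and hence on all of $Q'$. We can therefore write
$$\varphi^{-M}k=k+\chi(k)\delta,$$
where $\chi:\Lambda\to\mathbb Z$ is linear and $\chi(\delta)=0$. Iterating gives the formula of the theorem.

To see that $\chi\ne0$, note that $P_\pm$ multiplies the sequence $s^{-n}\nu(s)$ by $\pi_\pm(s)$. Differentiate at $s=1$ and use Lemma 5(a). This shows that both $P_\pm$ kill the sequence $\nu'(1)-n\nu$. Its restriction to $Q'$ gives an element of $\ker B'=\Lambda\otimes\mathbb R$ that is not fixed by $\varphi^M$.

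Finally, fixing the parameters $\eta^k$, $k\in\Lambda$, restricts $\eta$ to a coset of a torus of dimension $\operatorname{rank}B'$. This coset is parametrized by $\eta=\eta^*\hat y(\mathbf x)$, with $\eta^*$ constant. By positivity and (5), the Newton polytope of $F_{i,n}(\eta^*\hat y)$ lies in a translate of that of $x_{i,n+N}$. By Theorem 1, the latter has diameter $O(n^2)$. Since $c_n=O(n)$, formula (4) shows that $y_{i,n}$ has degree $O(n^2)$ on a generic coset. ∎
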